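\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\DD{\mathcal{D}}
\def\JJ{\mathcal{J}}
\def\LL{\mathcal{L}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\QQ{\mathcal{Q}}
\def\gl{\mathfrak{gl}}
\def\g{\mathfrak{g}}
\def\u{\mathfrak{u}}
\def\w{\mathfrak{w}}
\def\z{\mathfrak{z}}
\def\one{\mathbf{1}}
\def\ol{\overline}
\def\sub{\subseteq}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
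\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\For}{For}
\newcommand{\sVec}{\mathtt{sVec}}

\begin{document}

\title{Every tensor functor is a page of a spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex affine supergroup. We prove that every symmetric monoidal functor from $\Rep G$ to super vector spaces, with no exactness assumption, is a page of a spectral sequence of such functors which starts at the forgetful functor and ends at the semisimplification. Each step is either a Duflo--Serganova functor, taken with respect to an odd derivation of the previous page, or a degeneration along a valuation ring. On the subcategory generated by a module of dimension $(m|n)$, at most $\min(m,n)$ Duflo--Serganova steps are needed. For $\gl(1|1)$, and for the basic classical supergroups of defect one, we show that the functors studied by Entova-Aizenbud, Serganova and Sherman are the only ones.
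\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be an affine supergroup over $\C$, and let $\Rep G$ be the category of its finite-dimensional representations. Up to extension of scalars, the forgetful functor $\For$ is the only exact symmetric monoidal functor from $\Rep G$ to super vector spaces. Much of the representation theory of supergroups is carried by functors which are not exact. The basic examples are the Duflo--Serganova functors $DS_x$ of \cite{DS,GHSS}, and the semisimplification followed by a fibre functor.

For $\gl(1|1)$, Entova-Aizenbud, Serganova and Sherman \cite{ESS} found infinitely many more. The odd generators $x,y$ give rise to a double complex, and the pages $DS^n_{x,y}$ and $DS^n_{y,x}$ of its two spectral sequences are symmetric monoidal functors. From their limits one obtains the semisimplification. This construction uses that there are exactly two odd generators, and that the indecomposable modules can be listed. It raises two questions. Is the semisimplification of $\Rep G$ always reached by a spectral sequence? And what are \emph{all} the symmetric monoidal functors from $\Rep G$ to super vector spaces? We show that the two questions have a common answer.

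\subsection{Two operations}\label{ssec:operations}
Let $\CC$ be a $\C$-linear rigid symmetric monoidal category. A \emph{point} of $\CC$ is a $\C$-linear symmetric monoidal functor $F:\CC\to\sVec_K$ to finite-dimensional super vector spaces over some field $K\supseteq\C$. Two points are \emph{equivalent} if they become isomorphic over a common extension field. The morphisms killed by $F$ form a prime tensor ideal $\ker F$, which determines $F$ up to equivalence. There are two ways of making a new point out of $F$.

A \emph{homological derivation} of $F$ is a family of odd operators $d_M$ on $F(M)$, natural in $M$, such that $d_{M\otimes N}=d_M\otimes1+1\otimes d_N$ and every $d_M^2$ is semisimple. It defines a point
\[
DS_dF(M):=\ker d_M/(\ker d_M\cap\im d_M).
\]
We say that $F'$ is obtained from $F$ by a \emph{Duflo--Serganova step} if it is equivalent to a point of this form, after extending the scalars of $F$ if necessary.

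Next, let $\OO\supseteq\C$ be a valuation ring, and let $\LL$ be a $\C$-linear symmetric monoidal functor from $\CC$ to free $\OO$-supermodules of finite rank. If the generic fibre of $\LL$ is equivalent to $F$ and its special fibre is equivalent to $F'$, we call $F'$ a \emph{degeneration} of $F$. The model example is the associated graded of a multiplicative filtration on $F$.

\begin{definition}\label{def:ss}
A \emph{Duflo--Serganova spectral sequence} on $\CC$ is a family of points $(F_i)_{i\in I}$, its \emph{pages}, indexed by a totally ordered set with a first and a last element, such that:
\begin{enumerate}
\item $\ker F_i\sub\ker F_j$ for $i<j$;
\item if $i$ has an immediate successor $i^+$, then $F_{i^+}$ is a degeneration of $F_i$ or is obtained from it by a Duflo--Serganova step;
\item if a morphism is killed by the last page but not by the first, then it lies in $\ker F_{i^+}\setminus\ker F_i$ for some such pair $i<i^+$.
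\end{enumerate}
\end{definition}

Condition (3) says that nothing happens at limits: a morphism can only die in a single step.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $G$ be an affine supergroup over $\C$. Every point of $\Rep G$ is a page of a Duflo--Serganova spectral sequence whose first page is the forgetful functor, and whose last page is the semisimplification followed by a fibre functor.
\end{thm}

In particular, every supergroup has a spectral sequence of symmetric monoidal functors that kills exactly those indecomposables which have superdimension zero. We prove a version of Theorem \ref{thm:main} for any rigid category and any starting point (Theorem \ref{thm:chains}).

The set $I$ is usually infinite, as it already is for $\gl(1|1)$. On the subcategory $\langle M\rangle$ generated by one object under tensor products, duals, sums and summands, the process is finite.

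\begin{thm}\label{thm:finite}
Let $F$ be a point of $\langle M\rangle$ with $\dim F(M)=(m|n)$, and let $\QQ\supseteq\ker F$ be a prime tensor ideal. Then there are points
\[
F=F_0,\ F_0',\ F_1,\ F_1',\ \dots,\ F_s,\ F_s',\qquad s\leq\min(m,n),
\]
such that $\ker F_s'=\QQ$, each $F_i'$ is a degeneration of $F_i$, and $F_{i+1}=DS_{d_i}F_i'$ for a homological derivation $d_i$ of $F_i'$ which is non-zero on $F'_i(M)$.
\end{thm}

The bound on $s$ is sharp (Proposition \ref{prop:sharp}). These theorems generate all points, but they do not give a normal form: one point may lie on many spectral sequences.

Here is the idea of the proof. We encode $\langle M\rangle$ in a commutative superalgebra $A$ with an action of $GL(m|n)$; it is the coordinate ring of an orbit closure. One Schur functor $E$ of the standard representation is projective, and everything depends on whether $\QQ$ kills $E(M)$. If it does not, then $\QQ$ comes from a point of the orbit closure, which is a degeneration. If it does, a nilpotence theorem produces a point of the orbit closure fixed by an odd vector field. The cohomology of this vector field is a point of smaller dimension whose kernel is still contained in $\QQ$.

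\subsection{Applications}
In rank one we can list all the points. Write $\Rep_{\g_{\ol0}}\gl(1|1)$ for the category of finite-dimensional modules which are semisimple over the even part, and $DS^{ss}$ for its semisimplification followed by a fibre functor.

\begin{thm}\label{thm:gl11}
Every point of $\Rep_{\g_{\ol0}}\gl(1|1)$ is equivalent to exactly one of the following.
\[
\xymatrix@R=14pt{
& DS^1_{y,x}\ar[r] & DS^2_{y,x}\ar[r] & \cdots\ar[r] & DS^\infty_{y,x}\ar@{-->}[dr] & \\
\For\ar[ur]\ar[rr]\ar[dr] && DS_{x+y}\ar@{-->}[urr]\ar@{-->}[drr] &&& DS^{ss}\\
& DS^1_{x,y}\ar[r] & DS^2_{x,y}\ar[r] & \cdots\ar[r] & DS^\infty_{x,y}\ar@{-->}[ur] &
}
\]
The arrows generate all inclusions between the kernels, and the dashed ones are degenerations.
\end{thm}

Thus the functors of \cite{ESS} form a complete list.

\begin{thm}\label{thm:defect}
\mbox{}
\begin{enumerate}
\item Every point of $\Rep GL(m|n)$ is equivalent to one which factors through restriction to $SL(1|1)^{\min(m,n)}$.
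\item Let $G$ be $GL(m|1)$, or a quasireductive supergroup whose Lie superalgebra is basic classical of defect one. Every point of $\Rep G$ is equivalent to restriction to a root subalgebra $\gl(1|1)$, followed by one of the functors in Theorem \ref{thm:gl11}.
\end{enumerate}
\end{thm}

\subsection{Earlier work}
The spectrum of prime tensor ideals was studied by Kahn \cite{K}. O'Sullivan \cite{OS} showed that, when every object is killed by a Schur functor, each prime is the kernel of an essentially unique point. The idea of encoding a rigid category in an equivariant algebra is also his. In the purely even case only degenerations occur, and Theorem \ref{thm:finite} belongs to the circle of ideas of \cite{AK} and \cite{OS}. What we add is a description of how points of different dimensions are related to one another.

Sherman \cite{Sh} has recently proved that the semi-exact symmetric monoidal functors from a finite symmetric tensor category in characteristic zero to $\sVec$ are Duflo--Serganova functors. In \cite{ES}, the functor attached to an arbitrary odd element of a quasireductive Lie superalgebra is expressed through a Duflo--Serganova functor. The semisimplification is computed for $GL(m|1)$ in \cite{H}, and for defect one in \cite{ESS2}. Prime tensor ideals are investigated in \cite{CEO} for quantum groups and some finite groups. Among these is the Klein four-group in characteristic $2$, whose representations resemble those of $\gl(1|1)$.

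Our nilpotence theorem is modelled on those of Hopkins, Neeman and Thomason (see \cite{T}). It relies on the splitting subgroup of Serganova and Sherman \cite{SS}. The odd part of this subgroup plays a similar role in the classification of thick ideals for $\gl(m|n)$ in \cite{BKN}.

\subsection{Summary of article}
Section 2 fixes notation and states the results we use. Section 3 treats categories with one generator and proves Theorem \ref{thm:finite}. Section 4 passes to arbitrary categories and proves Theorem \ref{thm:main}. Section 5 contains the applications. The nilpotence theorem is proved in the appendix.

\section{Preliminaries and notation}

\subsection{General notation}
A \emph{rigid category} is an essentially small, $\C$-linear, Karoubian, rigid symmetric monoidal category. A \emph{tensor functor} is $\C$-linear and symmetric monoidal. Morphisms of super vector spaces are even. A subscript $K$ denotes extension of scalars.

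A \emph{tensor space} $T$ is a formal finite direct sum of mixed tensor powers. Evaluating it on an object $M$ gives a direct sum $T(M)$ of tensor products of copies of $M$ and $M^*$. The category $\langle M\rangle$ is the full subcategory of direct summands of the objects $T(M)$.

An \emph{ideal} always means a tensor ideal of morphisms. By rigidity, $f:N\to N'$ lies in an ideal if and only if its mate $\one\to N'\otimes N^*$ does. Hence an ideal of $\langle M\rangle$ is determined by the morphisms $\one\to T(M)$ in it, and also by the morphisms $T(M)\to\one$ in it.

A proper ideal is \emph{prime} if its complement is closed under $\otimes$. As for commutative rings, an ideal disjoint from a non-empty $\otimes$-closed class of morphisms is contained in a prime which is disjoint from that class. In $\Rep G$, the negligible morphisms form the unique maximal ideal $\NN$, and it is prime. The quotient $(\Rep G)/\NN$ is the semisimplification \cite{AK}.

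\begin{lemma}\label{lem:dim}
Let $F,F'$ be points with $\ker F\sub\ker F'$. If $\dim F(M)=(m|n)$ and $\dim F'(M)=(m'|n')$, then $m'\leq m$ and $n'\leq n$. In particular, $\dim F(M)$ depends only on $\ker F$.
\end{lemma}

\begin{proof}
The Schur functor $\mathbb S_\lambda$ kills $K^{m|n}$ if and only if $\lambda_{m+1}>n$ \cite{BR}. Apply this to the rectangle $\lambda$ with $m+1$ rows and $n+1$ columns.
\end{proof}

\subsection{The two operations}
If $d$ is a homological derivation of $F$, then $DS_dF(M)$ is the cohomology of $d$ on $\ker d_M^2$. The K\"unneth formula shows that $DS_dF$ is a point, and clearly $\ker F\sub\ker DS_dF$. If $\dim F(M)=(m|n)$, then $\dim DS_dF(M)=(m-r|n-r)$ for some $r\geq0$, and $r>0$ exactly when $d_M\neq0$.

If $F'$ is a degeneration of $F$, then $\ker F\sub\ker F'$, and $\dim F'(M)=\dim F(M)$ for all $M$.

\subsection{Ultraproducts}\label{ssec:ultra}
Let $J$ be a directed set, and fix an ultrafilter on $J$ containing all the sets $\{j:j\geq j_0\}$. Suppose $\CC$ is an increasing union of full rigid subcategories $\CC_j$, which may all be equal to $\CC$. Let $F_j$ be a point of $\CC_j$ over $K_j$, and assume that $\dim F_j(N)$ is bounded for each object $N$. The ultraproduct of the spaces $F_j(N)$ then defines a point $F$ of $\CC$ over the ultraproduct of the fields $K_j$. By \L o\'s's theorem:
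\begin{enumerate}
\item[(U1)] $F(f)=0$ if and only if $F_j(f)=0$ for almost all $j$, and $\dim F(N)=\dim F_j(N)$ for almost all $j$.
\item[(U2)] Homological derivations $d_j$ of the $F_j$ define a homological derivation $d$ of $F$, and $DS_dF$ is the ultraproduct of the $DS_{d_j}F_j$. Indeed, semisimplicity and rank are first-order conditions on matrices of bounded size.
\item[(U3)] The same construction applies to tensor functors with values in free supermodules over valuation rings. An ultraproduct of valuation rings is a valuation ring, and the construction commutes with taking generic and special fibres.
\end{enumerate}
We often use the union $\CC=\bigcup_M\langle M\rangle$, where objects are directed by the relation of being a direct summand.

\subsection{The supergroup $GL(m|n)$}\label{ssec:gl}
Let $V=\C^{m|n}$ and $H=GL(V)$. We use three known facts.

First, projective and injective $H$-modules coincide, and they are stable under tensoring with any module \cite{S}. The module
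\[
E:=\mathbb S_\lambda(V),\qquad\lambda\text{ the rectangle with $m$ rows and $n$ columns},
\]
is simple and typical, hence projective \cite{BR,Kac}. If $mn=0$, then $E=\C$. For an object $M$ of a rigid category, we write $E(M):=\mathbb S_\lambda(M)$.

Second, every $H$-map $\varphi:T(V)\to T'(V)$ is a linear combination of maps built from symmetries, evaluations and coevaluations \cite{BR,Se}. Choosing such an expression, we obtain a morphism $\varphi(M):T(M)\to T'(M)$ for any $M$. The same applies if $E$ or $E^*$ occur as tensor factors, since they are cut out by Young idempotents.

Third, a quasireductive subgroup $S$ of a quasireductive supergroup $G$ is called \emph{splitting} if $\C$ is a direct summand of the $G$-module $\C[G/S]$. By \cite[Theorem 1.1]{SS}, the subgroup $SL(1|1)^{\min(m,n)}\sub GL(m|n)$ is splitting. So is the connected subgroup generated by a root subalgebra $\mathfrak{sl}(1|1)$, when $\operatorname{Lie}G$ is basic classical of defect one. A retraction $\C[G/S]\to\C$ gives, for $G$-modules $N$ and $N'$, an averaging map
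\[
\av:\Hom_S(N,N')=\Hom_G(N,\C[G/S]\otimes N')\longrightarrow\Hom_G(N,N').
\]
For all $G$-maps $\alpha,\beta$ it satisfies
\begin{equation}\label{eq:av}
\av(\alpha\circ g\circ\beta)=\alpha\circ\av(g)\circ\beta,\qquad\av(\id)=\id.
\end{equation}

The following theorem is proved in the appendix.

\begin{thm}\label{thm:nilp}
Let $A$ be a supercommutative algebra with a rational action of $H$ by automorphisms. Let $N$ be a finite-dimensional $H$-module, and let $b\in A\otimes N$ be an even invariant. Suppose that none of the maps $b^\ell:\C\to A\otimes N^{\otimes\ell}$, $\ell\geq1$, factors through a finite-dimensional projective $H$-module. Then there exist a field $K\supseteq\C$, a non-zero $x\in\gl(V)_{\ol1}\otimes K$ with $x^2$ semisimple, and a $K$-algebra homomorphism $p:A_K\to K$, such that $p\circ x=0$ and $p(b)$ has non-zero class in $DS_xN_K$.
\end{thm}

\section{Categories with one generator}\label{sec:one}

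In this section $F$ is a point of $\langle M\rangle$ over $K$. We fix an isomorphism $F(M)\cong V_K$, where $V=\C^{m|n}$, and so identify $F(T(M))$ with $T(V)_K$. We keep the notation of Section \ref{ssec:gl}.

\subsection{The orbit algebra}
For a morphism $f:T(M)\to T'(M)$, consider the function
\[
U(f):h\longmapsto h\circ F(f)\circ h^{-1}
\]
on $H_K$. It is an even element of $K[H]\otimes\Hom(T(V),T'(V))$, where the second factor denotes all linear maps. It is $H$-invariant when $H$ acts on $K[H]$ by left translation. Let $A\sub K[H]$ be the $\C$-span of the matrix entries of all the $U(f)$. Since $U(f\otimes g)=U(f)\otimes U(g)$, this is an $H$-stable subalgebra.

Passing to summands, we get a tensor functor $U$ from $\langle M\rangle$ to $H$-equivariant finitely generated projective $A$-modules. It satisfies
\[
U(T(M))=A\otimes T(V),\qquad U(\varphi(M))=\id_A\otimes\varphi,\qquad\ker U=\ker F.
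\]
A homomorphism $p:A\to R$ to a purely even local ring gives a tensor functor $F_p:=R\otimes_AU$ with values in free $R$-supermodules.

Let $L$ be the function field over $K$ of the connected group $H_{\ol0}=GL(m)\times GL(n)$, and let $\eta:A\to L$ be restriction. The kernel of $\eta$ is the nilradical of $A$. The generic element of $H_{\ol0}$ gives an isomorphism $F_\eta\cong F_L$.

\begin{lemma}\label{lem:deg}
If $p$ is a homomorphism from $A$ to a field, then $F_p$ is a degeneration of $F$.
\end{lemma}

\begin{proof}
The prime $\mathfrak p=\ker p$ contains $\ker\eta$. Choose a valuation ring $\OO$ of $L$ dominating the localization of $\eta(A)$ at $\eta(\mathfrak p)$, and put $\LL=\OO\otimes_AU$. The generic fibre of $\LL$ is $F_\eta\cong F_L$. Its special fibre and $F_p$ are both extensions of scalars of the fibre of $U$ at $\mathfrak p$, so they are equivalent.
\end{proof}

\subsection{Lifting morphisms}
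The functor $U$ need not be full, but it is full on morphisms out of projectives. For $f:T(M)\to\one$, let $\hat f:T(V)\to A$ be the restriction of $U(f)$; this is an $H$-map. For an ideal $\JJ$ of $\langle M\rangle$, let $A(\JJ)$ be the sum of the images of the $\hat f$ with $f\in\JJ$. It is an $H$-stable ideal of $A$, and it equals $A$ if $\JJ$ is the unit ideal. By taking direct sums, we see that any finite-dimensional subspace of $A(\JJ)$ lies in the image of a single $\hat f$ with $f\in\JJ$.

\begin{lemma}\label{lem:lift}
Every $H$-map $u:E\otimes E^*\to A(\JJ)\otimes T(V)$ is the restriction of $U(g)$ for some $g:E(M)\otimes E(M)^*\to T(M)$ in $\JJ$.
\end{lemma}

\begin{proof}
The image of $u$ lies in $\im\hat f\otimes T(V)$ for some $f:T'(M)\to\one$ in $\JJ$. As $E\otimes E^*$ is projective, we have $u=(\hat f\otimes\id)\circ\varphi$ for an $H$-map $\varphi:E\otimes E^*\to T'(V)\otimes T(V)$. Take $g=(f\otimes\id)\circ\varphi(M)$.
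\end{proof}

\begin{cor}\label{cor:lift}
Let $\JJ\supseteq\ker F$ be an ideal, and let $f:\one\to T(M)$. View $U(f)$ as an $H$-map $\C\to A\otimes T(V)$.
\begin{enumerate}
\item If $U(f)$ takes values in $A(\JJ)\otimes T(V)$, then $f\otimes\id_{E(M)}\in\JJ$.
\item If $U(f)$ factors through a finite-dimensional projective $H$-module and $\id_{E(M)}\in\JJ$, then $f\in\JJ$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Lemma \ref{lem:lift} to $U(f)\circ\ev_E$. We obtain $g\in\JJ$ with $f\circ\ev_{E(M)}-g\in\ker U=\ker F$. Hence $f\otimes\ev_{E(M)}=f\circ\ev_{E(M)}$ lies in $\JJ$, and by rigidity so does $f\otimes\id_{E(M)}$.

(2) Projective modules are injective and $\coev_E$ is a monomorphism. Therefore $U(f)=u\circ\coev_E$ for an $H$-map $u:E\otimes E^*\to A\otimes T(V)$. Lemma \ref{lem:lift}, applied to the unit ideal, gives a morphism $g$ with $f-g\circ\coev_{E(M)}\in\ker F$. Since $\coev_{E(M)}\in\JJ$, we get $f\in\JJ$.
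\end{proof}

\subsection{Points with the same kernel}
The next statement is due to O'Sullivan \cite{OS}. We include a short proof.

\begin{prop}\label{prop:unique}
Two points of a rigid category are equivalent if and only if they have the same kernel.
\end{prop}

\begin{proof}
Equivalent points clearly have the same kernel. For the converse, first let $F,F'$ be points of $\langle M\rangle$ with the same kernel. By Lemma \ref{lem:dim} we may use the same $V$ for both. We mark the objects attached to $F'$ with a prime.

Let $f:T(M)\to\one$, and put $N=\ker\hat f$. The module $E\otimes E^*\otimes N$ is injective, so it is a retract of $E\otimes E^*\otimes T(V)$. It also maps onto $N$. Thus there is an $H$-map $\varphi:E\otimes E^*\otimes T(V)\to T(V)$ with image $N$. Then $f\circ\varphi(M)$ lies in $\ker U=\ker U'$, and so $\hat f'$ vanishes on $N$. By symmetry $\ker\hat f=\ker\hat f'$ for all $f$.

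It follows that $\hat f(v)\mapsto\hat f'(v)$ is a well-defined algebra isomorphism $A\to A'$ which carries $U$ to $U'$. Now $\eta$ and $\eta'$ are two embeddings of the reduced quotient of $A$ into fields. They agree in a suitable common extension of $L$ and $L'$, and over this field $F\cong F_\eta\cong F'_{\eta'}\cong F'$.

For an arbitrary rigid category, choose such a field and such an isomorphism on each $\langle M\rangle$, and take the ultraproduct.
\end{proof}

\subsection{One step}

\begin{prop}\label{prop:step}
Let $\QQ\supseteq\ker F$ be a prime of $\langle M\rangle$.
\begin{enumerate}
\item If $\id_{E(M)}\notin\QQ$, then $\QQ$ is the kernel of a degeneration of $F$.
\item If $\id_{E(M)}\in\QQ$, then there are a degeneration $F'$ of $F$ and a homological derivation $d$ of $F'$ such that $d_M\neq0$ and $\ker DS_dF'\sub\QQ$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of morphisms $\one\to T(M)$ which are not in $\QQ$, with $T$ varying. For a finite subset $\sigma\sub\Sigma$, the tensor product $f_\sigma$ of its elements is again in $\Sigma$. A point that does not kill $f_\sigma$ kills no element of $\sigma$. We will take ultraproducts over the directed set of all $\sigma$.

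(1) Let $f\in\Sigma$, and suppose that all entries of $U(f)$ lie in the radical of $A(\QQ)$. There are finitely many entries, so for large $\ell$ all entries of $U(f^{\otimes\ell})$ lie in $A(\QQ)$. By Corollary \ref{cor:lift}(1) we get $f^{\otimes\ell}\otimes\id_{E(M)}\in\QQ$, which is impossible as $\QQ$ is prime.

Hence there is a homomorphism from $A$ to a field which kills $A(\QQ)$ but not $U(f)$. Let $p_\sigma$ be such a homomorphism for $f=f_\sigma$, and let $p$ be the ultraproduct of the $p_\sigma$. By (U1), the point $F_p$ kills $\QQ$ and kills no element of $\Sigma$. So $\ker F_p=\QQ$, and $F_p$ is a degeneration of $F$ by Lemma \ref{lem:deg}.

(2) Let $f:\one\to T(M)$ be in $\Sigma$. No power $f^{\otimes\ell}$ lies in $\QQ$. By Corollary \ref{cor:lift}(2), no power of $b=U(f)\in A\otimes T(V)$ factors through a finite-dimensional projective module. Let $x$ and $p$ be given by Theorem \ref{thm:nilp}.

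The element $x$ acts by the Leibniz rule on $F_p(T'(M))$ for every tensor space $T'$, and its square acts semisimply. For any morphism $g$ between such objects, $U(g)$ is annihilated by $x$. Since $p\circ x=0$, it follows that $F_p(g)$ commutes with $x$. This applies in particular to idempotents. Thus $x$ defines a homological derivation $d$ of $F_p$, with $d_M=x\neq0$ and $DS_dF_p(f)\neq0$.

Do this for every $f=f_\sigma$ and take the ultraproduct. By (U1) and (U2), we obtain a homomorphism $p$ from $A$ to a field and a homological derivation $d$ of $F'=F_p$, such that $d_M\neq0$ and $DS_dF'$ kills no element of $\Sigma$. Hence $\ker DS_dF'\sub\QQ$. Again $F'$ is a degeneration of $F$ by Lemma \ref{lem:deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We use induction on $\min(m,n)$. In case (1) of Proposition \ref{prop:step} we may take $s=0$. This case always holds if $mn=0$, since then $E(M)=\one$. In case (2), put $F_0'=F'$ and $F_1=DS_dF'$. Then $\ker F_1\sub\QQ$ and $\dim F_1(M)=(m-r|n-r)$ with $r\geq1$, so the induction hypothesis applies to $F_1$.
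\end{proof}

\section{Realizing the spectral sequences}

Now let $\CC$ be any rigid category. The derivations constructed in Section \ref{sec:one} exist only on $\langle M\rangle$, and they need not extend to $\CC$. We get around this by considering primes with nothing in between.

\subsection{Adjacent primes}

\begin{lemma}\label{lem:exist}
If $F$ is a point of $\CC$, then every prime $\QQ\supseteq\ker F$ is the kernel of a point.
\end{lemma}

\begin{proof}
For each $M$, Theorem \ref{thm:finite} gives a point of $\langle M\rangle$ with kernel $\QQ\cap\langle M\rangle$. By Lemma \ref{lem:dim}, its value on an object $N$ has dimension at most $\dim F(N)$. So the ultraproduct of these points exists, and it has kernel $\QQ$ by (U1).
\end{proof}

\begin{thm}\label{thm:adjacent}
Let $F,F'$ be points of $\CC$ with $\ker F\subsetneq\ker F'$, and suppose that no prime lies strictly between the two kernels.
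\begin{enumerate}
\item If $\dim F(N)=\dim F'(N)$ for all $N$, then $F'$ is a degeneration of $F$.
\item Otherwise, $F'$ is obtained from $F$ by a Duflo--Serganova step.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\PP=\ker F$ and $\QQ=\ker F'$. For every $M$, choose a sequence as in Theorem \ref{thm:finite} leading from $F|_{\langle M\rangle}$ to the prime $\QQ\cap\langle M\rangle$.

(1) Each Duflo--Serganova step of the sequence lowers the dimension of the value on $M$, so $s=0$ by Lemma \ref{lem:dim}. We therefore have a tensor functor on $\langle M\rangle$, over a valuation ring, whose generic and special fibres have kernels $\PP\cap\langle M\rangle$ and $\QQ\cap\langle M\rangle$. By (U3), the ultraproduct is a tensor functor on $\CC$, over a valuation ring, whose fibres have kernels $\PP$ and $\QQ$. Now apply Proposition \ref{prop:unique}. This argument does not use the absence of intermediate primes.

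(2) Fix $N$ with $\dim F(N)\neq\dim F'(N)$, and let $M$ be any object having $N$ as a summand. Consider the first step of the sequence at which the dimension of the value on $N$ drops. It cannot be a degeneration. So we obtain a point $\Phi_M$ of $\langle M\rangle$, and a homological derivation of it which is non-zero on $\Phi_M(N)$. Moreover $\dim\Phi_M(N)=\dim F(N)$, and the kernels before and after this step lie between $\PP\cap\langle M\rangle$ and $\QQ\cap\langle M\rangle$.

By Lemma \ref{lem:dim} the ultraproduct of the $\Phi_M$ exists. By (U1) and (U2) it is a point $\Phi$ of $\CC$ with a homological derivation $d$, such that
\[
\PP\sub\ker\Phi\sub\ker DS_d\Phi\sub\QQ,\qquad\dim\Phi(N)=\dim F(N)\neq\dim DS_d\Phi(N).
\]
Each of the two middle primes equals $\PP$ or $\QQ$. By Lemma \ref{lem:dim}, we have $\ker\Phi\neq\QQ$ and $\ker DS_d\Phi\neq\PP$. Hence $\ker\Phi=\PP$ and $\ker DS_d\Phi=\QQ$. By Proposition \ref{prop:unique}, $\Phi$ is equivalent to $F$ and $DS_d\Phi$ is equivalent to $F'$. Over a common extension field, $d$ becomes a derivation of $F$.
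\end{proof}

\subsection{Maximal chains}

\begin{thm}\label{thm:chains}
Let $F$ be a point of a rigid category $\CC$, and let $\QQ\supseteq\ker F$ be a prime. Every maximal chain of primes from $\ker F$ to $\QQ$ is the chain of kernels of a Duflo--Serganova spectral sequence with first page $F$.
\end{thm}

\begin{proof}
Let $I$ be the chain. By Lemma \ref{lem:exist}, each member of $I$ is the kernel of a point, and we take these points as the pages. Condition (1) of Definition \ref{def:ss} is clear. By maximality, no prime lies strictly between two consecutive members of $I$. So condition (2) follows from Theorem \ref{thm:adjacent}.

The union and the intersection of a non-empty subset of $I$ are prime, and they are comparable with all members of $I$. By maximality they belong to $I$. Given $f\in\QQ\setminus\ker F$, take the union of the members which do not contain $f$, and the intersection of the members which do. These are consecutive members of $I$, and only the second contains $f$. This proves (3).
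\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be a point of $\Rep G$. We have $0=\ker\For\sub\ker\Phi\sub\NN$. By Zorn's lemma, these three primes lie in a maximal chain from $0$ to $\NN$. Apply Theorem \ref{thm:chains}, using $\Phi$ itself as the page with kernel $\ker\Phi$. The last page has kernel $\NN$. It therefore factors through a faithful tensor functor on the semisimple category $(\Rep G)/\NN$, which is a fibre functor.
\end{proof}

\section{Applications}

\subsection{Restriction to splitting subgroups}

\begin{lemma}\label{lem:over}
Let $R:\DD\to\CC$ be a tensor functor between rigid categories. Suppose there are maps $\av:\Hom_\CC(RN,RN')\to\Hom_\DD(N,N')$ satisfying \eqref{eq:av} for all morphisms $\alpha,\beta$ of $\DD$. Then every prime of $\DD$ is the preimage of a prime of $\CC$.
\end{lemma}

\begin{proof}
Let $\QQ$ be a prime of $\DD$, and let $\JJ$ be the ideal generated by $R(\QQ)$. The morphisms of $\JJ$ with source $\one$ are the composites $g\circ R(q)$, where $q\in\QQ$ has source $\one$. If $R(f)$ is of this form, then $f=\av(g)\circ q\in\QQ$. So $\JJ$ is disjoint from the $\otimes$-closed class $\{R(f):f\notin\QQ\}$. Any prime which contains $\JJ$ and is disjoint from this class has preimage $\QQ$.
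\end{proof}

The lemma applies to the inclusion of a full rigid subcategory, and to restriction to a splitting subgroup.

\subsection{The Lie superalgebra $\gl(1|1)$}\label{ssec:gl11}
Let $\CC=\Rep_{\g_{\ol0}}\gl(1|1)$. We use the basis $h,c,x,y$ of \cite{ESS}, in which $c=[x,y]$ is central and $x,y$ have $h$-weights $1,-1$. By a \emph{shift} of a module we mean its tensor product with a one-dimensional module of either parity. We recall the following from \cite{ESS}; for (b) see also \cite{GQS}.

\begin{enumerate}
\item[(a)] A non-projective indecomposable is a shift of $X(n)$ or $Y(n)$ with $n\geq1$, or of $W(n)$ with $n\in\Z$. On these modules $c=0$ and the weight spaces are one-dimensional. The module $X(n)$ has a basis $t_1,s_1,\dots,t_n,s_n$ with $xt_j=s_j$ and $yt_j=s_{j-1}$, where $s_0=0$. Exchanging $x$ and $y$ gives $Y(n)$. For $n>0$, the zigzag $W(n)$ has a top of dimension $n+1$ and a socle of dimension $n$, and $W(-n)$ is its dual. Finally $W(0)=\one$.
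\item[(b)] Up to projective summands and shifts of the other summands,
\[
W(m)\otimes W(n)\equiv W(m+n),\qquad W(m)\otimes X(n)\equiv X(n),
\]
\[
X(m)\otimes X(n)\equiv X(\min(m,n))^{\oplus2},\qquad X(m)\otimes Y(n)\equiv0,
\]
and likewise with $X$ and $Y$ exchanged.
\item[(c)] For $1\leq i\leq\infty$, the point $DS^i_{y,x}$ kills projectives and all $Y(n)$, and it agrees with $DS_y$ on the $W(n)$. The space $DS^i_{y,x}X(n)$ has basis $t_1,s_n$ if $i\leq n$, and is zero otherwise. The symmetric statements hold for $DS^i_{x,y}$. The point $DS_{x+y}$ kills projectives and all $X(n)$ and $Y(n)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:gl11}]
By Proposition \ref{prop:unique}, it suffices to list the primes. The zero ideal is $\ker\For$, so let $\QQ\neq0$ be a prime. It contains a non-zero morphism $f$ with source $\one$. For a projective $P$, the monomorphism $f\otimes\id_P$ splits, so $\id_P\in\QQ$. Hence $\QQ$ is determined by the morphisms $\one\to N$ in it, where $N$ runs over the non-projective indecomposables. For each such $N$ there is at most one non-zero morphism up to a scalar, given by an even socle vector of weight $0$. If there is one, $N$ is a $GL(1|1)$-module.

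Call a morphism from $\one$ to a $GL(1|1)$-module \emph{invisible} if it is killed by $DS_u$ for all non-zero odd $u$, over all extension fields. By Theorem \ref{thm:nilp} with $A=\C$, a power of an invisible morphism factors through a projective. So $\QQ$ contains all invisible morphisms. The socle vectors of $W(n)$ with $n>0$ are invisible, since every $u\neq0$ maps the top onto the socle. The vectors $s_j\in X(n)$ with $j<n$ are invisible, since $DS_uX(n)=0$ unless $u$ is a multiple of $y$, and $s_j=yt_{j+1}$. The same holds for $Y(n)$.

Let $\xi_n$ be the morphism from $\one$ to a shift of $X(n)$ given by $s_n$. We claim that $\xi_n\in\QQ$ if and only if $\id_{X(n)}\in\QQ$. One direction is clear. For the other, note that $X(n)^*$ is a shift of $X(n)$. By (b), each component of $\coev_{X(n)}$ is a multiple of $\xi_n$, or is invisible, or has projective target. This proves the claim.

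By (b) again, there is a number $a\in\{1,2,\dots,\infty\}$ such that $\id_{X(n)}\in\QQ$ exactly when $n<a$. Define $a'$ in the same way using the modules $Y(n)$.

Let $w$ be a weight vector generating $W(-1)$, and let $\sigma_x,\sigma_y$ be the morphisms from $\one$ to shifts of $W(-1)$ given by $xw$ and $yw$. The functor $DS_y$ kills $\sigma_y$ but not $\sigma_x$, the functor $DS_x$ kills $\sigma_x$ but not $\sigma_y$, and $DS_{x+y}$ kills neither. So for $0\leq i\leq n$, the morphism $\sigma_x^{\otimes i}\otimes\sigma_y^{\otimes(n-i)}$ has a non-zero component in a shift of $W(-n)$, and its other components have projective targets. Different values of $i$ give different shifts, so we obtain all $n+1$ socle vectors of $W(-n)$ in this way. We conclude that $\QQ$ is determined by $a$, by $a'$, and by which of $\sigma_x,\sigma_y$ it contains.

Suppose $a<\infty$. As $X(a)\otimes Y(n)$ is projective and $\QQ$ is prime, we have $a'=\infty$. The morphism $\sigma_y\otimes\xi_a$ is invisible, so $\sigma_y\in\QQ$. The morphism $\sigma_x\otimes\xi_a$ is not killed by $DS_y$, so by (b) one of its components is a non-zero multiple of $\xi_a$. Hence $\sigma_x\notin\QQ$. Thus $\QQ$ is determined by $a$, and by (c) it equals $\ker DS^a_{y,x}$. Similarly, if $a'<\infty$ then $\QQ=\ker DS^{a'}_{x,y}$.

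If $a=a'=\infty$, four possibilities remain. The prime $\QQ$ contains neither of $\sigma_x,\sigma_y$, only $\sigma_y$, only $\sigma_x$, or both. These are realized by $DS_{x+y}$, $DS^\infty_{y,x}$, $DS^\infty_{x,y}$ and $DS^{ss}$ respectively.

The invariants just computed distinguish the listed points, and they give the inclusions in the diagram. The last four points have the same dimensions on all objects. So the dashed arrows are degenerations, by Theorem \ref{thm:adjacent}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:defect}]
For (1), apply Lemma \ref{lem:over} to restriction to $SL(1|1)^{\min(m,n)}$, and use Lemma \ref{lem:exist} and Proposition \ref{prop:unique}.

For (2), let $S\sub G$ be the splitting subgroup generated by the subalgebra $\mathfrak{sl}(1|1)$ of the given $\gl(1|1)$. A $\gl(1|1)$-map between $G$-modules is an $S$-map, so it can be averaged. Hence Lemma \ref{lem:over} applies to the restriction functor $\Rep G\to\Rep_{\g_{\ol0}}\gl(1|1)$. We conclude by Theorem \ref{thm:gl11} and Proposition \ref{prop:unique}.
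\end{proof}

\subsection{The number of steps}

\begin{prop}\label{prop:sharp}
Let $r\geq2$ and $M=X(1)\oplus\dots\oplus X(r)$. Let $F$ be the restriction of $DS_y$ to $\langle M\rangle$, so that $\dim F(M)=(r|r)$. Then every sequence as in Theorem \ref{thm:finite} which leads from $F$ to the negligible ideal has $s=r$.
\end{prop}

\begin{proof}
The last point of the sequence kills $M$. So it suffices to show that each Duflo--Serganova step lowers the dimension of the value on $M$ by at most $(1|1)$.

Let $\Phi$ be a point in the sequence with $\Phi(M)\neq0$. By Lemma \ref{lem:over} and Theorem \ref{thm:gl11}, it is equivalent to the restriction of $DS^i_{y,x}$ for some $1\leq i\leq r$. The forgetful functor is excluded because its value on $M$ is too large. After extending scalars, we may assume that $\Phi$ is this restriction. It kills $X(j)$ for $j<i$. We show that an odd derivation $d$ of $\Phi$ vanishes on $\Phi(X(j))$ for $j>i$, which is enough.

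The operator $h$ is a semisimple even derivation of $\Phi$, so the weight components of $d$ are again derivations. The two weights of $\Phi(X(j))$ differ by $2j-1$. If $d$ is non-zero on this space, then so is one of its components $d'$ of weight $\pm(2j-1)$. For weight reasons, $d'$ vanishes on $\Phi(N)$ whenever $N\in\langle M\rangle$ is a shift of $X(i)$. By (b), it vanishes on $\Phi(X(i)\otimes X(j))$. But it acts there as $1\otimes d'\neq0$, a contradiction.
\end{proof}

\section{Appendix: the nilpotence theorem}

\subsection{Modules over an exterior algebra}
We first need a form of Dade's lemma for modules of arbitrary dimension. Compare \cite{BCR} for elementary abelian groups, and \cite{AAH} for finite-dimensional modules over exterior algebras.

\begin{lemma}\label{lem:dade}
Let $\w$ be a finite-dimensional vector space over a field $k$, let $\omega$ span the top degree of $\bigwedge\w$, and let $D$ be a $\bigwedge\w$-module. Suppose that $\ker x=\im x$ on $D_K$ for every field $K\supseteq k$ and every non-zero $x\in\w_K$. Then $D^\w=\omega D$, where $D^\w$ is the subspace killed by $\w$.
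\end{lemma}

\begin{proof}
We use induction on $\dim\w$, for all $k$ at once. The cases $\dim\w\leq1$ are trivial.

Let $\dim\w=2$, with basis $x,y$. Choose elements of $D$ whose images under $xy$ form a basis of $xyD$. They generate a free submodule. This submodule is injective, so it has a complement $D'$. The module $D'$ satisfies the hypothesis, and $xyD'=0$. It suffices to show that $D'=0$.

Put $Z=(D')^\w$ and $R=D'/Z$. For non-zero $u\in\w_K$ we have $\im u\sub Z_K\sub\ker u$ on $D'_K$. Hence $u$ induces a bijection $R_K\to Z_K$. Let $\theta=y^{-1}x$, an operator on $R$. Then $\theta-t$ is bijective on $R_K$ for all $K$ and all $t\in K$. For $K=k(t)$, its cokernel is $R\otimes_{k[\theta]}k(\theta)$, so $R$ is a torsion $k[\theta]$-module. If $R\neq0$, then $\theta$ has an eigenvector over $\ol k$, a contradiction. Thus $R=0$, and so $Z=0$ and $D'=0$.

Now let $\dim\w>2$. Choose $\u\sub\w$ of codimension $2$, with top form $\omega_\u$. By induction, $D'':=D^\u$ equals $\omega_\u D$. It is a module over $\bigwedge(\w/\u)$. For $x\in\w_K\setminus\u_K$, the induction hypothesis over $K$ gives
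\[
\ker(x|_{D''_K})=(D_K)^{\u_K+Kx}=x\,\omega_\u D_K=xD''_K.
\]
So the two-dimensional case applies to $D''$, and $D^\w=\omega_{\w/\u}D''=\omega D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nilp}}
Let $S=SL(1|1)^{\min(m,n)}\sub H$, and write $\operatorname{Lie}S=\z\oplus\w$ for the even and odd parts. The group $S_{\ol0}$ is a torus which is central in $S$. Therefore $\bigwedge\w$ acts on the $\z$-invariants of any $S$-module. Moreover, for $x\in\w_K$ the element $x^2\in\z_K$ acts diagonalizably on all rational $H$-modules.

\medskip
\noindent\emph{Step 1: finding $x$.}
Consider the associative algebra
\[
B=\bigoplus_{\ell\geq0}(A\otimes N^{\otimes\ell})^\z,
\]
on which $\w$ acts by anticommuting odd derivations. We claim that $b^\ell\notin\omega B$ for all $\ell\geq1$.

Suppose that $b^\ell\in\omega B$. Then the map $b^\ell$ factors, as an $S$-map, through $\bigwedge\w$. This $S$-module is induced from the torus $S_{\ol0}$, so it is projective and hence injective. The map $\C\to\bigwedge\w$ therefore extends along $\coev_E:\C\to E\otimes E^*$. Thus $b^\ell=g\circ\coev_E$ for some $S$-map $g$, whose image lies in a finite-dimensional $H$-submodule. By \eqref{eq:av} we get $b^\ell=\av(g)\circ\coev_E$. This factors $b^\ell$ through the projective $H$-module $E\otimes E^*$, contrary to the hypothesis.

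Let $D$ be the direct limit of $B\to B\to\cdots$, where each map is right multiplication by $b$. It is a $\bigwedge\w$-module. By the claim, the image of $1$ lies in $D^\w$ but not in $\omega D$. By Lemma \ref{lem:dade}, there are a field $K$ and a non-zero $x\in\w_K$ with non-zero cohomology on $D_K$. Cohomology commutes with direct limits, so $b$ is not nilpotent in the cohomology ring of $x$ on $B_K$. The $\z$-invariants form a direct summand for the action of $S$. Hence
\begin{equation}\label{eq:nonnilp}
[b^\ell]\neq0\quad\text{in }DS_x(A\otimes N^{\otimes\ell})_K\quad\text{for all }\ell.
\end{equation}

\medskip
\noindent\emph{Step 2: a non-nilpotent coefficient.}
Since $x^2$ is diagonalizable, the K\"unneth formula gives
\[
DS_x(A\otimes N^{\otimes\ell})_K=DS_xA_K\otimes_K(DS_xN_K)^{\otimes\ell}.
\]
Write $[b]=\sum_i[a_i]\otimes[t_i]$. Here the $[t_i]$ form a homogeneous basis of $DS_xN_K$, and the $a_i\in A_K$ are homogeneous elements killed by $x$. The algebra $DS_xA_K$ is supercommutative. If all the $[a_i]$ were nilpotent, they would generate a nilpotent ideal, contradicting \eqref{eq:nonnilp}. So for some $a=a_i$ the class $[a]$ is not nilpotent, and in particular $a$ is even.

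The derivation $x$ extends to $A'=A_K[a^{-1}]$, and $x^2$ is still diagonalizable there. We have $1\notin x(A')$, since otherwise a power of $a$ would lie in $x(A_K)$.

\medskip
\noindent\emph{Step 3: finding a zero of $x$.}
The argument here is that of \cite[Section 2]{SS} for vector fields without zeros. We claim that $x(A')$ and the odd elements together generate a proper ideal of $A'$. If not, then
\[
1=\sum_ju_j\,x(v_j)+\nu,
\]
where the $u_j$ are even, the $v_j$ are odd, and $\nu$ lies in the ideal generated by odd elements. By projecting onto the kernel of $x^2$, we may assume that $u_j$ and $v_j$ are eigenvectors of $x^2$ with opposite eigenvalues. Then $\xi=\sum_ju_jv_j$ is killed by $x^2$, and
\[
e:=x(\xi)=1-\nu+\sum_jx(u_j)v_j
\]
is a unit, being $1$ plus a nilpotent element. As $x(e)=0$, we get $x(\xi e^{-1})=1$. This contradicts Step 2 and proves the claim.

Choose a maximal ideal of $A'$ containing $x(A')$, and replace $K$ by its residue field. We obtain a $K$-algebra homomorphism $p:A_K\to K$ with $p\circ x=0$ and $p(a)\neq0$. The map $p\otimes\id:(A\otimes N)_K\to N_K$ commutes with $x$. Therefore
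\[
[p(b)]=\sum_ip(a_i)[t_i]\neq0\quad\text{in }DS_xN_K,
\]
which completes the proof.\qed

\end{document}
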